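\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\del}{\partial}

\begin{document}

\title{Jacobians of reflection groups by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartmann and Shepler showed that when a finite linear group over any field has a polynomial ring of invariants, its Jacobian determinant is a product of linear forms, one for each reflecting hyperplane, each raised to the sum of the exponents of the stabilizer of that hyperplane. We give a short proof using the Chinese remainder theorem and the chain rule. It needs no ramification theory and no explicit invariants. As an intermediate result, we show that the Jacobian determinant vanishes at each point to order equal to the sum of the exponents of the stabilizer of that point.
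\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of the elementary symmetric polynomials is, up to sign, the Vandermonde determinant, whose linear factors define the mirrors of the symmetric group. This article concerns the form that this classical identity takes for other groups and other fields.

Let $V$ be a vector space of dimension $n$ over a field $\F$, and let $z_1,\ldots,z_n$ be a basis of $V^*$. A finite group $G\leq\Gl(V)$ acts on $\F[V]=\F[z_1,\ldots,z_n]$ by $(gf)(x)=f(g^{-1}x)$. It has a {\bf polynomial ring of invariants} when $\F[V]^G$ is generated by $n$ homogeneous polynomials $f_1,\ldots,f_n$. These are called {\bf basic invariants}, and the numbers $\deg f_i-1$ are the {\bf exponents} of $G$. We write $m(G)$ for the sum of the exponents and
$$
J_G=\det(\del f_i/\del z_j)
$$
for the {\bf Jacobian determinant}, a form of degree $m(G)$. Other choices of the $f_i$ and $z_j$ change $J_G$ only by a nonzero scalar; the symbol $\doteq$ denotes equality up to such a scalar.

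Let $G_v$ be the stabilizer of a point $v$, and let $G_H$ be the pointwise stabilizer of a hyperplane $H=\ker l_H$. The set $\A$ of {\bf reflecting hyperplanes} consists of those $H$ with $G_H\neq1$. Hartmann and Shepler~\cite{HS} proved that if $G$ has a polynomial ring of invariants, then so does each $G_H$, and
$$
J_G\ \doteq\ \prod_{H\in\A}l_H^{\,m(G_H)}.
$$
Our purpose is to give a simpler proof of this result (Theorem~\ref{main}), with no restriction on $\F$. In Section~2, we move the origin to a point $v$ and show that the lowest-degree part of $J_G$ there is $J_{G_v}$, up to a scalar. In Section~3, we use this twice: points with trivial stabilizer show that all factors of $J_G$ are linear, and a general point of $H$ gives the multiplicity of $l_H$.

In characteristic zero, $m(G_H)=|G_H|-1$ and the formula goes back to Steinberg~\cite{St60}. The proof in~\cite{HS} for arbitrary fields has two parts. The first analyzes all finite groups fixing a hyperplane and constructs their basic invariants by induction, using additive polynomials. This shows that the product above divides $J_G$. The second compares degrees by means of the ramification formula of Benson and Crawley-Boevey~\cite{BCB}. An alternative is to identify $J_G$ with a generator of the Dedekind different and to compute the different from the inertia groups of primes of height one; see \cite{Benson} and~\cite{Broer05}. Broer and Chuai~\cite{BC} compare Jacobians of covariants with those of inertia groups by completing at such primes.

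Our argument replaces both parts of the original proof by a single proposition, and it uses no differents, completions, or Poincar\'e series. The only outside results needed are Noether's finiteness theorem, the Chinese remainder theorem, and the Nullstellensatz. We neither use nor reprove the separate result of~\cite{HS} that \emph{every} finite group fixing a hyperplane has polynomial invariants. The theorem needs this only for the subgroups $G_H$, and for these it comes out of the argument.

Passing to the stabilizer of a point is an old idea. That $G_v$ inherits a polynomial ring of invariants from $G$ is due to Steinberg~\cite{St64} over the complex numbers and to Serre~\cite{Serre} in general; see also Lehrer~\cite{Lehrer} and Kemper~\cite{Kemper}. Lemma~\ref{approx} is a truncated form of the standard fact that $V/G$ and $V/G_v$ have the same completed local ring at the image of $v$. The use of translation by $v$ in this setting is also standard (see, for example, \cite[\S1]{Broer10}). An argument with \'etale coverings, attributed in~\cite{HS} to Messing, finds the zero set of $J_G$ but not the multiplicities. Our contribution is to observe that an elementary proof of the stabilizer theorem yields the multiplicities as well.

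\section{One point}

In this section, we compare the invariants of $G$ with those of the stabilizer of a point. We first recall how generators of a ring of invariants are counted.

Let $K\leq\Gl(V)$ be finite. By Noether's theorem~\cite{Noether}, the algebra $\F[V]^K$ is finitely generated. It has transcendence degree $n$, since $\F[V]$ is integral over it. Let $I$ be the ideal of $\F[V]^K$ consisting of the invariants with zero constant term. By induction on degree, a set of homogeneous elements of $I$ generates the algebra $\F[V]^K$ exactly when it spans $I/I^2$. Hence
\begin{equation}\label{count}\tag{$\ast$}
K\text{ has a polynomial ring of invariants}\iff \dim_\F I/I^2\leq n.
\end{equation}
In that case the dimension equals $n$, and any basic invariants are algebraically independent and give a homogeneous basis of $I/I^2$.

For $w\in V$, let $\m_w\subset\F[V]$ be the ideal of polynomials vanishing at $w$. Note that $g\,\m_w=\m_{gw}$.

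\begin{lemma}\label{approx}
Let $G\leq\Gl(V)$ be a finite group, let $v\in V$, and put $K=G_v$. For each $u\in\F[V]^K$ and each $N\geq1$, there is an $f\in\F[V]^G$ with
$$
f(v+x)\equiv u(x)\pmod{\m_0^N}.
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, some $b\in\F[V]$ is congruent to $1$ modulo $\m_v^N$ and lies in $\m_w^N$ for every other point $w$ of the orbit $Gv$. The $K$-invariant $c=\prod_{k\in K}kb$ has the same two properties. Since $K$ fixes $v$, the polynomial $h(x)=c(x)\,u(x-v)$ is also $K$-invariant. Thus
$$
f=\sum_{gK\in G/K}gh
$$
is well defined and $G$-invariant. If $g\notin K$, then $h\in\m_{g^{-1}v}^N$, so $gh\in\m_v^N$. Therefore $f\equiv h\equiv u(x-v)$ modulo $\m_v^N$. Now replace $x$ by $v+x$.
\end{proof}

\begin{prop}\label{point}
Let $G\leq\Gl(V)$ be a finite group with basic invariants $f_1,\ldots,f_n$, let $v\in V$, and put $K=G_v$. Then
\begin{enumerate}
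\item $K$ has a polynomial ring of invariants;
\item $J_G(v+x)=D(x)\,J_K(x)$ for some polynomial $D$ with $D(0)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I\subset\F[V]^K$ be as above. Since $K$ fixes $v$, the polynomials
$$
\phi_i(x)=f_i(v+x)-f_i(v)
$$
lie in $I$. We claim that they span $I/I^2$.

Choose $N$ larger than the degrees of a finite set of homogeneous generators of $\F[V]^K$. Every homogeneous $K$-invariant of degree at least $N$ then lies in $I^2$, so $\F[V]^K\cap\m_0^N\subseteq I^2$. Given $u\in I$, take $f$ as in Lemma~\ref{approx}. The difference $f(v+x)-u(x)$ is $K$-invariant and lies in $\m_0^N$, hence in $I^2$. As $f$ is a polynomial in the $f_i$, its translate $f(v+x)$ is a polynomial in the $\phi_i$, with constant term $f(v)=u(0)=0$. So $u$ is congruent modulo $I^2$ to a linear combination of the $\phi_i$. This proves the claim, and (1) follows from~\eqref{count}.

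Let $u_1,\ldots,u_n$ be basic invariants for $K$, and write each $\phi_i$ as a polynomial in them. The chain rule gives
$$
J_G(v+x)=\det\left(\frac{\del\phi_i}{\del z_j}\right)=D(x)\,J_K(x),
\qquad\text{where } D=\det\left(\frac{\del\phi_i}{\del u_j}\right).
$$
At $x=0$ all the $u_j$ vanish, and $(\del\phi_i/\del u_j)$ becomes the matrix expressing the $\phi_i$ in terms of the $u_j$ modulo $I^2$. Both families are bases of $I/I^2$, so $D(0)\neq0$.
\end{proof}

The {\bf order of vanishing} $\ord_v f$ of a nonzero polynomial $f$ at $v$ is the least degree of a term of $f(v+x)$. We write $V^g$ for the fixed space of $g$, and we use the fact that a vector space over an infinite field is not a finite union of proper subspaces.

\begin{cor}\label{order}
Let $\F$ be infinite, and let $G\leq\Gl(V)$ be a finite group with a polynomial ring of invariants. Then $J_G\neq0$, and
$$
\ord_vJ_G=m(G_v)\qquad\text{for all }v\in V.
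$$
\end{cor}

\begin{proof}
Choose a point lying in no $V^g$ with $g\neq1$. Its stabilizer is trivial and has Jacobian $1$, so $J_G$ is nonzero there by Proposition~\ref{point}. For arbitrary $v$, the proposition now shows that the form $J_{G_v}$ is nonzero, and that the lowest-degree part of $J_G(v+x)$ is $D(0)\,J_{G_v}(x)$. This has degree $m(G_v)$.
\end{proof}

\section{Factoring the Jacobian}

In this section, we read off the factors of $J_G$ from its orders of vanishing.

\begin{theorem}[Hartmann and Shepler]\label{main}
Let $\F$ be any field, and let $G\leq\Gl(V)$ be a finite group with a polynomial ring of invariants. Then each $G_H$ has a polynomial ring of invariants, and
$$
J_G\ \doteq\ \prod_{H\in\A}l_H^{\,m(G_H)}.
$$
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. Indeed, invariance is a linear condition, so for every subgroup of $G$ the ring of invariants and the graded space $I/I^2$ commute with extension of scalars. By~\eqref{count}, extending $\F$ affects neither the property of having polynomial invariants nor the exponents. It leaves $J_G$ unchanged. It also creates no new reflecting hyperplanes and preserves the groups $G_H$, since the reflecting hyperplanes are the spaces $V^g$ for which $g-1$ has rank one.

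For each $g\neq1$ in $G$, choose a nonzero linear form vanishing on $V^g$, and let $L$ be the product of these forms. If $L(v)\neq0$, then $G_v=1$, and so $J_G(v)\neq0$ by Corollary~\ref{order}. By the Nullstellensatz, $J_G$ divides a power of $L$. Hence
$$
J_G\ \doteq\ \prod_H l_H^{\,a_H},
$$
where $H$ runs over all hyperplanes and only finitely many $a_H$ are nonzero.

Fix any hyperplane $H$. The subspaces
$$
H\cap V^g\quad(g\in G\setminus G_H)\qquad\text{and}\qquad H\cap H'\quad(H'\neq H,\ a_{H'}>0)
$$
are proper in $H$ and finite in number. Choose $v\in H$ outside all of them. Avoiding the first family gives $G_v=G_H$, so $G_H$ has a polynomial ring of invariants by Proposition~\ref{point}. Avoiding the second gives $\ord_vJ_G=a_H$. By Corollary~\ref{order},
$$
a_H=\ord_vJ_G=m(G_v)=m(G_H).
$$
This number is zero when $H\notin\A$, and the formula follows.
\end{proof}

\section{Examples}

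The first example carries out the translation of Proposition~\ref{point} explicitly. The second shows why the field is enlarged in the proof of Theorem~\ref{main}. Both use Dickson's invariants (see \cite[Ch.~8]{Benson}).

\begin{example}
Let $G=\Sl_2(\F_q)$ with $q>2$. Basic invariants are
$$
f_1=z_1^qz_2-z_1z_2^q,\qquad f_2=(z_1^{q^2}z_2-z_1z_2^{q^2})/f_1.
$$
The stabilizer $K$ of $v=(1,0)$ is $G_H$ for $H=\ker z_2$. It has basic invariants $u_1=z_2$ and $u_2=z_1^q-z_1z_2^{q-1}$, with $J_K=z_2^{q-1}$. In terms of these,
$$
f_1=u_1u_2,\qquad f_2=u_2^{q-1}+u_1^{q(q-1)}.
$$
Both lie in $I^2$. Translation by $v$ fixes $u_1$ and replaces $u_2$ by $w=1+u_2-u_1^{q-1}$. Thus $\phi_1\equiv u_1$ and $\phi_2\equiv-u_2$ modulo $I^2$, so the translates do form a basis of $I/I^2$. One finds $D=-w^{q-1}$ and
$$
J_G(v+x)=-w^{q-1}z_2^{q-1}.
$$
Hence $z_2$ has multiplicity $q-1=m(K)$ in $J_G$, in agreement with the direct computation $J_G=-f_1^{q-1}$.
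\end{example}

\begin{example}
Let $G=\Gl_n(\F_q)$ with $n\geq3$. Every hyperplane of $\F_q^n$ is reflecting, and each point of a hyperplane $H$ lies on some other hyperplane. So the point $v$ in the proof of Theorem~\ref{main} exists only over a larger field.

The Dickson invariants have degrees $q^n-q^i$ for $0\leq i<n$, which gives
$$
\deg J_G=\bigl(n(q-1)-1\bigr)\,\frac{q^n-1}{q-1}.
$$
The group permutes the $(q^n-1)/(q-1)$ hyperplanes transitively. The theorem therefore yields $m(G_H)=n(q-1)-1$, the value found in~\cite{HS} from explicit invariants of $G_H$.
\end{example}

\end{document}
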